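# Baire ideals are countably generated, and the Polish case is independent of ZFC

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Ideals on $\omega$ are proper and contain all finite sets. Spaces are nonempty. The *character* $\chi(\mathcal I)$ is the least size of a base of $\mathcal I$.

An ideal $\mathcal I$ is *Baire for $X$* if $X$ cannot be covered by nowhere dense sets $F(A)$, $A\in\mathcal I$, such that $F(A)\subseteq F(B)$ whenever $A\subseteq B$. It is a *Baire ideal* if this holds for every complete metric space. Call it *$\kappa$-Baire* if this holds for every complete metric space of weight at most $\kappa$. Thus $\aleph_0$-Baire means Baire for all Polish spaces. The duals of the $\aleph_0$-Baire ideals are the *category respecting filters* of [2].

### Previous results

Avilés, Kadets, Pérez and Solecki [3] proved the following. We use the numbering of their arXiv version.

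* The $\kappa$-Baire property is equivalent to a branch condition on trees of hereditary families (Theorem 3.1).
* The $\aleph_0$-Baire property can be tested on $2^\omega$, and the Baire property on spaces of weight $\mathfrak c$ (Corollaries 3.2 and 3.5).
* Analytic $\aleph_0$-Baire ideals and Baire P-ideals are countably generated. Several other special classes contain no Baire ideals (Section 4).
* In a Cohen extension there is an $\aleph_0$-Baire P-ideal of character $\mathfrak c$ (Section 5).

They left open whether a Baire ideal must have character less than $\mathfrak p$, even under Martin's Axiom. Their motivating problem on filter bases has since been advanced by other methods [13], but I know of no later improvement of this classification.

### New results

A *hereditary cover* of $\mathcal I$ is a family of subsets of $\mathcal I$, each closed downward under inclusion, whose union is $\mathcal I$.

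**Theorem A (ZFC).** *For an ideal $\mathcal I$ and an infinite cardinal $\kappa$, the following are equivalent.*

1. *$\mathcal I$ is $\kappa$-Baire.*
2. *For every sequence $(\mathcal H_n)$ of hereditary covers of size at most $\kappa$, there are $H_n\in\mathcal H_n$ with $\mathcal I=\bigcup_nH_n$.*
3. *$\mathcal I$ is $\aleph_0$-Baire, and every hereditary cover of size at most $\kappa$ has a countable subcover.*

*Consequently, an ideal is Baire if and only if it is countably generated. An uncountably generated ideal $\mathcal I$ already fails to be $\chi(\mathcal I)$-Baire.*

This replaces the trees of [3] by sequences and classifies all Baire ideals. The next theorem shows that the weight bound cannot be lowered in ZFC.

**Theorem B.** *If $\mathfrak p=\mathfrak c$, there is a tall P-ideal of character $\mathfrak c$ that is $\kappa$-Baire for every infinite $\kappa<\mathfrak c$.*

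In particular, uncountably generated $\aleph_0$-Baire ideals exist under CH. They also exist whenever $\operatorname{cov}(\mathcal M)>\aleph_1$, since any ideal of character $\aleph_1$ then works. Our main result is that ZFC does not provide one.

**Theorem C.** *If ZFC is consistent, then so is ZFC together with the statement that every $\aleph_0$-Baire ideal is countably generated.*

Hence the assertion "every ideal that is Baire for $2^\omega$ is countably generated" is independent of ZFC. So is the equivalent assertion "every category respecting filter has a countable base".

**A correction.** Proposition 2.1 of [3] implies that ideals of character less than $\mathfrak p$ are Baire. Its proof is valid for separable spaces, but Theorem A shows that the unrestricted claim is false if $\mathfrak p>\aleph_1$.

We settle both readings of the question in [3]. As literally posed, it has a positive answer in ZFC. For Polish spaces, the answer is negative under Martin's Axiom and positive in the model of Theorem C.

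We identify $n$ with $\{0,\dots,n-1\}$ and $\mathcal P(\omega)$ with $2^\omega$. The relations $\subseteq^*$ and $\le^*$ allow finitely many exceptions. For cardinal characteristics, see [5].

## 2. Proof of Theorem A

Write $R(\kappa)$ for condition (2). By splitting the sequence of covers into infinitely many subsequences, one can arrange in (2) that every $A\in\mathcal I$ lies in infinitely many $H_n$.

Call a map $A\mapsto f_A$ from $\mathcal I$ to $\omega^\omega$ *monotone* if $A\subseteq B$ implies $f_A\le f_B$ pointwise.

**Lemma 1.** *Assume $R(\aleph_0)$, and let $A\mapsto f_A$ be monotone. There is a strictly increasing $g$ with $g(0)=0$ such that, for every $A\in\mathcal I$, we have $f_A(n)\le g(n)$ for infinitely many $n$.*

*Proof.* Apply the preceding observation to the covers $\mathcal H_n=\{\{A:f_A(n)\le k\}:k\in\omega\}$. Enlarge the selected function to a strictly increasing one, and reset its value at $0$. ∎

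**(1) implies (2).** Give each $\mathcal H_n$ the discrete topology. Then $X=\prod_n\mathcal H_n$ is completely metrizable of weight at most $\kappa$. Put
$$F(A)=\{x\in X: A\notin x(n)\text{ for all }n\}.$$
These sets are closed, and they increase with $A$ by heredity. They have empty interior, because a basic open set leaves some coordinate $n$ free and $\mathcal H_n$ covers $\mathcal I$. A point outside all the $F(A)$ is the required selection.

Applying (2) to a constant sequence gives countable subcovers. Hence (1) also implies (3), and each of (2) and (3) implies

$(*)$ $R(\aleph_0)$ holds, and every hereditary cover of size at most $\kappa$ has a countable subcover.

**$(*)$ implies (1).** This is a version of Pawlikowski's theorem on the Rothberger game [11]. We give a direct proof, using the distinct-representatives device from Bartoszyński's characterization of $\operatorname{cov}(\mathcal M)$ (see [4]).

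Let $X$ be a complete metric space with a base of size at most $\kappa$. Let $F$ be a monotone map from $\mathcal I$ to the nowhere dense subsets of $X$. For open $V$ put $H(V)=\{A:F(A)\cap V=\emptyset\}$.

We define nonempty open sets $V_s$ for $s\in\omega^{<\omega}$, starting with $V_\emptyset=X$. Given $V_s$, consider the nonempty basic open sets $W$ with $\overline W\subseteq V_s$ and $\operatorname{diam}W\le2^{-|s|}$. The corresponding sets $H(W)$ form a hereditary cover. Enumerate a countable subcover as $H(V_{s^\frown i})$, $i\in\omega$, allowing repetitions. Writing $H_s=H(V_s)$, we have
$$H_s\subseteq H_t\quad(s\subseteq t),\qquad \bigcup_iH_{s^\frown i}=\mathcal I.$$
It suffices to find $x\in\omega^\omega$ with $\bigcup_nH_{x\restriction n}=\mathcal I$. The point in $\bigcap_nV_{x\restriction n}$ then avoids every $F(A)$.

Put $\|s\|=\sum_{i<|s|}(s(i)+1)$ and
$$K(n,t)=\bigcap_{\|s\|\le n}H_{s^\frown t}.$$
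For every $n$ and $A$ there is a nonempty $t$ with $A\in K(n,t)$. To find it, go through the finitely many $s$ with $\|s\|\le n$, extending $t$ each time. Define
$$f_A(n)=n+\min\{\|t\|:t\ne\emptyset,\ A\in K(n,t)\}.$$
Each $f_A$ is strictly increasing, $f_A(n)>n$, and $A\mapsto f_A$ is monotone. Apply Lemma 1 to the functions $k\mapsto f_A^{2k}(0)$, where exponents denote iteration, and obtain $g$.

For each $A$, infinitely many $k$ satisfy $f_A(g(k))\le g(k+1)$. Otherwise, for some $k_0$ and all large $k$,
$$g(k)\le f_A^{k-k_0}(g(k_0))\le f_A^{k-k_0+g(k_0)}(0)<f_A^{2k}(0),$$
contrary to the choice of $g$.

Call $(k,t)$ *admissible* if $1\le\|t\|\le g(k+1)-g(k)$. Let $\mathcal H_j$ consist of all intersections $\bigcap_{i\le j}K(g(k_i),t_i)$, where the pairs $(k_i,t_i)$ are admissible and the $k_i$ are distinct. By the previous paragraph, $\mathcal H_j$ is a countable hereditary cover.

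Apply $R(\aleph_0)$ to these covers. From the $j+1$ pairs defining the $j$-th selected set, choose a pair $(k^j,t^j)$ whose first coordinate has not been chosen earlier. Then $\mathcal I=\bigcup_jK(g(k^j),t^j)$.

Put $u_{k^j}=t^j$, and put $u_k=(0)$ for all other $k$. Let $x=u_0{}^\frown u_1{}^\frown\cdots$. Since $\|u_0{}^\frown\cdots{}^\frown u_{k-1}\|\le g(k)$, we have
$$K(g(k),u_k)\subseteq H_{u_0{}^\frown\cdots{}^\frown u_k}.$$
So $x$ is as required.

**The classification.** Countably generated ideals are Baire by the Baire category theorem. Conversely, let $\mathcal B$ be a base of size $\chi(\mathcal I)$. If $\mathcal I$ is $\chi(\mathcal I)$-Baire, the hereditary cover $\{\mathcal P(B):B\in\mathcal B\}$ has a countable subcover. Thus $\mathcal I$ is countably generated. ∎

## 3. Proof of Theorem B

By the Jalali-Naini–Talagrand theorem (see [4]), $\mathcal I$ is nonmeager if and only if it satisfies:

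(N) For every $f\in\omega^\omega$ with $f(m)>m$ for all $m$, some member of $\mathcal I$ contains $[m,f(m))$ for infinitely many $m$.

Condition (N) implies tallness: given an infinite set, choose $f$ so that every $[m,f(m))$ meets it.

For finite $s$ put $O_s=\{A\in\mathcal I:A\cap s=\emptyset\}$. Call $Y\subseteq[\omega]^{<\omega}$ *$\mathcal I$-positive* if the sets $O_s$, $s\in Y$, cover $\mathcal I$.

There may be $2^{\mathfrak c}$ hereditary covers. The next lemma reduces the number of requirements to $\mathfrak c$. It adapts the idea behind the continuity of cofinal maps on P-points, due to Dobrinen and Todorčević [8].

**Lemma 2.** *Let $\kappa$ be infinite. Suppose that $\mathcal I$ satisfies (N) and that any $\kappa$ members of $\mathcal I$ have a $\subseteq^*$-bound in $\mathcal I$. Then $\mathcal I$ is $\kappa$-Baire if and only if, for every sequence $(Y_n)$ of $\mathcal I$-positive sets, there are $s_n\in Y_n$ such that $\{s_n:n\in\omega\}$ is $\mathcal I$-positive.*

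*Proof.* By Theorem A, it suffices to show that every hereditary cover $\mathcal H$ of size at most $\kappa$ is refined by a cover consisting of sets $O_s$.

Fix $H\in\mathcal H$. For each finite $s$ with $O_s\not\subseteq H$, choose $W_s\in O_s\setminus H$. Take $B\in\mathcal I$ almost containing all the $W_s$. Choose $f(m)>m$ such that $W_s\setminus B\subseteq f(m)$ whenever $s\subseteq m$ and $W_s$ is defined. Let $C\in\mathcal I$ witness (N) for $f$, and put $C_H=B\cup C$.

We claim that if $C_H\subseteq^*A\in H$, then $A\in O_s\subseteq H$ for some $s$. Choose $m$ with $C_H\setminus m\subseteq A$ and $[m,f(m))\subseteq C$, and put $s=m\setminus A$. Certainly $A\in O_s$. If $O_s\not\subseteq H$, then
$$W_s\subseteq (A\cap m)\cup[m,f(m))\cup(B\setminus m)\subseteq A.$$
Heredity gives $W_s\in H$, a contradiction. This proves the claim.

Now take $C^*\in\mathcal I$ almost containing every $C_H$. Given $A\in\mathcal I$, apply the claim to $A\cup C^*$ and a member of $\mathcal H$ containing it. ∎

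Assume $\mathfrak p=\mathfrak c$. Then $\mathfrak c$ is regular, and Martin's Axiom holds for $\sigma$-centered posets by Bell's theorem (see [5]). List as $f_\alpha$, $\alpha<\mathfrak c$, all functions occurring in (N). List as $(Y_n^\alpha)_n$, $\alpha<\mathfrak c$, all sequences of subsets of $[\omega]^{<\omega}$.

We construct a $\subseteq^*$-increasing sequence $(A_\alpha)_{\alpha<\mathfrak c}$ and sets $Z_\alpha\subseteq[\omega]^{<\omega}$. Let $\mathcal I_\alpha$ be generated by the finite sets and the $A_\beta$, $\beta<\alpha$. Let $Z_{-1}$ be the set of singletons.

We maintain that $Z_\beta$ is $\mathcal I_\alpha$-positive for $-1\le\beta<\alpha$. This persists at limit stages. For $\beta=-1$, it says that $\mathcal I_\alpha$ is proper.

*Choosing $Z_\alpha$.* Suppose all the $Y_n^\alpha$ are $\mathcal I_\alpha$-positive. For each $B\in\mathcal I_\alpha$, the sequences having some term disjoint from $B$ form a dense open subset of the Polish space $\prod_nY_n^\alpha$. Since $\chi(\mathcal I_\alpha)<\mathfrak c$, some sequence lies in all these sets. Let $Z_\alpha$ be its range. If some $Y_n^\alpha$ is not $\mathcal I_\alpha$-positive, put $Z_\alpha=Z_{-1}$.

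*Choosing $A_\alpha$.* Consider triples $(m,a,B)$ with $a\subseteq m$ and $B\in\mathcal I_\alpha$. Declare $(m',a',B')\le(m,a,B)$ if
$$m'\ge m,\qquad a'\cap m=a,\qquad B'\supseteq B,\qquad B\cap[m,m')\subseteq a'.$$
This poset is $\sigma$-centered. Each of the following requirements defines a dense set:

* $A_\beta\subseteq B$, for a given $\beta<\alpha$;
* $[k,f_\alpha(k))\subseteq a$ for some $k\ge n$, for a given $n$;
* $s\subseteq m\setminus(a\cup n)$ for some $s\in Z_\beta$, for given $n$ and $-1\le\beta\le\alpha$.

For the last requirement, take $s\in Z_\beta$ disjoint from $B\cup m\cup n$. Choose $m'\ge m$ with $s\subseteq m'$, and put $a'=a\cup([m,m')\setminus s)$.

Take a filter meeting these fewer than $\mathfrak c$ dense sets, and let $A_\alpha$ be the union of its second coordinates. Then $A_\alpha$ almost contains every earlier $A_\beta$. The sets $A_\alpha\cup n$ form a base of $\mathcal I_{\alpha+1}$, so the last requirement preserves the inductive hypothesis.

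Let $\mathcal I=\bigcup_\alpha\mathcal I_\alpha$. It satisfies (N), and any fewer than $\mathfrak c$ of its members are almost contained in one $A_\alpha$. The sets $Z_\alpha$ witness the selection condition in Lemma 2. Hence $\mathcal I$ is a tall P-ideal that is $\kappa$-Baire for all infinite $\kappa<\mathfrak c$.

If $\chi(\mathcal I)<\mathfrak c$, a single coinfinite $A_\alpha$ would almost contain every member of $\mathcal I$. This contradicts tallness. ∎

## 4. A sufficient condition for Theorem C

A set $Z\subseteq\mathcal I$ is *strongly unbounded* if every $A\in\mathcal I$ has only finitely many members of $Z$ as subsets. Let $\mathcal J(\mathcal I)$ be the ideal of all countable strongly unbounded subsets of $\mathcal I$, including the finite ones.

An ideal $\mathcal J$ of countable sets is a *P-ideal* if each countable subfamily has a $\subseteq^*$-bound in $\mathcal J$. A set is *orthogonal* to $\mathcal J$ if it meets every member of $\mathcal J$ in a finite set.

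We use two principles.

**(FD)** For every proper filter $\mathcal G$ on $\omega$ containing the cofinite sets, there is a finite-to-one $h:\omega\to\omega$ such that $h(\mathcal G)=\{X:h^{-1}[X]\in\mathcal G\}$ is either the cofinite filter or an ultrafilter.

**(P)** If $\mathcal I$ is an ideal on $\omega$ and $\mathcal J(\mathcal I)$ is a P-ideal, then $\mathcal I$ is $F_\sigma$ or has an uncountable strongly unbounded subset.

The first is the *filter dichotomy*. It follows from $\mathfrak u<\mathfrak g$ by a theorem of Blass and Laflamme [6].

The second is a fragment of the *P-ideal dichotomy* PID [1, 15]. PID says that for every P-ideal $\mathcal J$ of countable subsets of a set $S$, either some uncountable $Z\subseteq S$ has all its countable subsets in $\mathcal J$, or $S$ is a countable union of sets orthogonal to $\mathcal J$. Its use for directed sets goes back to Todorčević; see [12]. The following lemma shows that PID implies (P). The orthogonal sets in it are the weakly bounded sets of [9].

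**Lemma 3.** *If $\mathcal I$ is a countable union of sets orthogonal to $\mathcal J(\mathcal I)$, then $\mathcal I$ is $F_\sigma$.*

*Proof.* It suffices to show that $\overline E\subseteq\mathcal I$ for every orthogonal $E\subseteq\mathcal I$. Let $A$ be the limit of distinct $A_n\in E$. The set $\{A_n:n\in\omega\}$ is not strongly unbounded, so infinitely many $A_n$ are subsets of one $B\in\mathcal I$. Then $A\subseteq B$. ∎

The next lemma links the two principles. It is an analogue of Zdomskyy's theorem that Rothberger spaces are Hurewicz under $\mathfrak u<\mathfrak g$ [16].

**Lemma 4.** *Assume (FD), and let $\mathcal I$ be $\aleph_0$-Baire. Then every monotone map $\mathcal I\to\omega^\omega$ has $\le^*$-bounded range. Moreover, $\mathcal J(\mathcal I)$ is a P-ideal.*

*Proof.* Let $A\mapsto f_A$ be monotone. Passing to running maxima, assume that each $f_A$ is nondecreasing. Take $g$ from Lemma 1, and put
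$$G_A=\{n\ge\min(\omega\setminus A):f_A(n)\le g(n)\}.$$
These sets are infinite and decrease as $A$ increases. They form a base of a filter $\mathcal G$ containing the cofinite sets. Take $h$ from (FD). The infinite sets $h[G_A]$ form a base of $h(\mathcal G)$.

If $h(\mathcal G)$ were an ultrafilter, the sets
$$F(A)=\{X\subseteq\omega:h[G_A]\subseteq X\text{ or }h[G_A]\cap X=\emptyset\}$$
would form a monotone cover of $2^\omega$ by nowhere dense sets. Therefore every $h[G_A]$ is cofinite.

For each $n$, choose $j_n\ge n$ such that $h^{-1}\{j_n\}$ is a nonempty subset of $[n,\infty)$. Let $b(n)$ be the maximum of $g$ on this finite set. For each $A$ and all large $n$, there is $m\in G_A\cap h^{-1}\{j_n\}$. Hence
$$f_A(n)\le f_A(m)\le g(m)\le b(n).$$
This proves the first assertion.

For the second, let $Y_n=\{A_{n,k}:k\in\omega\}$ be infinite members of $\mathcal J(\mathcal I)$, each enumerated without repetition. Let $f_A(n)$ be the least $l$ such that $A_{n,k}\not\subseteq A$ for all $k\ge l$. This map is monotone, so its range has a $\le^*$-bound $b$. The set
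$$Y=\{A_{n,k}:n\in\omega,\ k\ge b(n)\}$$
almost contains each $Y_n$. If $k\ge b(n)$ and $A_{n,k}\subseteq A$, then $b(n)\le k<f_A(n)$. For fixed $A$, only finitely many pairs $(n,k)$ satisfy this. Thus $Y\in\mathcal J(\mathcal I)$. ∎

**Proposition 5.** *Assume (FD), (P) and $\operatorname{cov}(\mathcal M)=\aleph_1$. Then every $\aleph_0$-Baire ideal is countably generated.*

*Proof.* Let $\mathcal I$ be $\aleph_0$-Baire. Cover $2^\omega$ by nowhere dense sets $N_\xi$, $\xi<\omega_1$. Suppose that distinct sets $A_\xi\in\mathcal I$, $\xi<\omega_1$, form a strongly unbounded family. Then the finite unions
$$F(A)=\bigcup\{N_\xi:A_\xi\subseteq A\}$$
form a monotone nowhere dense cover of $2^\omega$, which is impossible. By Lemma 4 and (P), $\mathcal I$ is therefore $F_\sigma$.

We finish with the $F_\sigma$ case of [3, Proposition 4.1]. Call a subset of $\mathcal I$ *small* if it is covered by countably many sets $\mathcal P(A)$ with $A\in\mathcal I$. It suffices to show that each compact $K\subseteq\mathcal I$ is small.

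The union $U$ of all small relatively open subsets of $K$ is small, by second countability. Suppose that $L=K\setminus U$ is nonempty. The closed sets $L\cap\mathcal P(A)$ cover the Polish space $L$ monotonically. So one of them contains a nonempty set $L\cap V$, with $V$ open in $K$. But then $V\subseteq U\cup\mathcal P(A)$ is small, contradicting $L\cap V\ne\emptyset$. ∎

Since $\operatorname{cov}(\mathcal M)\le\mathfrak u$, Theorem C will follow from a model of (P) and $\aleph_1=\mathfrak u<\mathfrak g$. Full PID has large cardinal strength. We show that (P) can be obtained without it.

## 5. The model

### 5.1. Standard iteration facts

Recall Shelah's $\aleph_2$-properness isomorphism condition, or *$\aleph_2$-p.i.c.*, for a poset $Q$. Suppose that $\theta$ is sufficiently large and:

* $N,N'\prec H(\theta)$ are countable and contain $Q$;
* $i<j<\omega_2$, $i\in N$, $j\in N'$, $N\cap\omega_2\subseteq j$, and $N\cap i=N'\cap j$;
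* $h:N\to N'$ is an isomorphism fixing $N\cap N'$ pointwise, with $h(i)=j$.

The condition requires every $p\in Q\cap N$ to have an extension that is generic for both models and forces $r\in\dot G\leftrightarrow h(r)\in\dot G$ for all $r\in Q\cap N$.

We use the following published facts.

**(I1)** Proper posets of size at most $\aleph_1$ have the $\aleph_2$-p.i.c. Assume CH, and let $(P_\alpha)_{\alpha\le\omega_2}$ be a countable support iteration of proper $\aleph_2$-p.i.c. posets. Then every $P_\alpha$ is proper and $\aleph_2$-c.c., and $P_\alpha$ forces CH for $\alpha<\omega_2$ [14, Chapters III and VIII, §2].

**(I2)** In such an iteration, every real present at a stage of uncountable cofinality is present at an earlier stage [14].

**(I3)** Miller forcing is proper and preserves P-points [10]. Countable support iterations of proper P-point-preserving posets preserve P-points [7]; see also [4]. Here preservation means that the P-point generates an ultrafilter in the extension.

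### 5.2. The single step

The following forcing is due to Abraham and Todorčević [1]. We include a proof of the properties we need.

**Lemma 6.** *Let $\mathcal J$ be a P-ideal of countable subsets of $\omega_1$ containing the finite sets. Suppose $\omega_1$ is not a countable union of sets orthogonal to $\mathcal J$. There is a proper $\aleph_2$-p.i.c. poset $Q(\mathcal J)$ that adds no reals and adds an uncountable $Z\subseteq\omega_1$ whose proper initial segments all belong to $\mathcal J$. Under CH, $Q(\mathcal J)\subseteq H(\omega_2)$.*

*Proof.* Call $C\subseteq\mathcal J$ *cofinal* if it is cofinal under $\subseteq^*$. Write $C[x]=\{b\in C:x\subseteq b\}$. Since $\mathcal J$ is a P-ideal, a countable union of noncofinal sets is noncofinal. Applying this to $\{b\in C:a\subseteq^*b\}$ gives:

$(\dagger)$ If $C$ is cofinal and $a\in\mathcal J$, then $C[a\setminus e]$ is cofinal for some finite $e\subseteq a$.

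A condition of $Q=Q(\mathcal J)$ is a pair $p=(x_p,\mathcal C_p)$, where $x_p\in\mathcal J$ and $\mathcal C_p$ is a countable family of cofinal sets. Put $q\le p$ if $x_q$ end-extends $x_p$, $\mathcal C_p\subseteq\mathcal C_q$, and
$$C[x_q\setminus x_p]\in\mathcal C_q\quad\text{for all }C\in\mathcal C_p.$$
Under CH we have $|\mathcal J|=\aleph_1$, so conditions belong to $H(\omega_2)$.

For cofinal $C$, the set $E_C=\{\xi:C[\{\xi\}]\text{ is not cofinal}\}$ is orthogonal to $\mathcal J$ by $(\dagger)$. Given $p$, there are therefore arbitrarily large $\xi<\omega_1$ outside $\bigcup_{C\in\mathcal C_p}E_C$. Any such $\xi$ above $x_p$ can be added to $x_p$ in an extension of $p$. Thus $Z=\bigcup_{p\in G}x_p$ is unbounded in $\omega_1$. Its proper initial segments lie in $\mathcal J$ by end-extension.

Let $N\prec H(\theta)$ be countable with $Q\in N$. Then $\mathcal J\in N$.

*Claim.* Suppose $a\in\mathcal J$ almost contains every member of $\mathcal J\cap N$. For $p\in Q\cap N$ and dense $D\in N$, there is $q\le p$ in $D\cap N$ with $x_q\setminus x_p\subseteq a$.

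Suppose not, and put
$$C=\{b\in\mathcal J:\text{no }q\le p\text{ in }D\text{ has }x_q\setminus x_p\subseteq b\}\in N.$$
For $b\in\mathcal J\cap N$, the set $b\cap a$ is a cofinite subset of $b$, so it belongs to $N$. It belongs to $C$ by our assumption and elementarity. By elementarity again, $C$ is cofinal. Take $q\in D$ extending $(x_p,\mathcal C_p\cup\{C\})$. Then $C[x_q\setminus x_p]$ is nonempty, contradicting the definition of $C$. This proves the claim.

Now let $h:N\to N'$ be any isomorphism onto an elementary submodel of $H(\theta)$ with $h(Q)=Q$. It fixes $N\cap\omega_1$ pointwise, so $x_{h(r)}=x_r$ for $r\in Q\cap N$. Fix $p_0\in Q\cap N$, and take $a_0$ as in the claim. List the dense subsets of $Q$ in $N$ as $D_n$, $n\in\omega$.

We build decreasing sequences $p_n\in Q\cap N$ and $a_n\in\mathcal J$. By bookkeeping, each pair $(m,C)$ with $C\in\mathcal C_{p_m}\cup\mathcal C_{h(p_m)}$ is treated at some step $n\ge m$.

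At that step, $C'=C[x_{p_n}\setminus x_{p_m}]$ is cofinal, because $p_n\le p_m$ and $h(p_n)\le h(p_m)$. By $(\dagger)$, choose a cofinite subset $a_{n+1}$ of $a_n$ with $C'[a_{n+1}]$ cofinal. If no pair is being treated, put $a_{n+1}=a_n$. By the claim, choose $p_{n+1}\le p_n$ in $D_n\cap N$ with $x_{p_{n+1}}\setminus x_{p_n}\subseteq a_{n+1}$.

The set $x=\bigcup_nx_{p_n}$ is contained in $x_{p_0}\cup a_0$, so it belongs to $\mathcal J$. If $(m,C)$ was treated at step $n$, then $x\setminus x_{p_n}\subseteq a_{n+1}$. Hence $C[x\setminus x_{p_m}]\supseteq C'[a_{n+1}]$ is cofinal.

Let $\mathcal C$ consist of all these sets $C$ and $C[x\setminus x_{p_m}]$. Then $q=(x,\mathcal C)$ extends every $p_n$ and every $h(p_n)$. It is generic for both models. It forces that $\dot G\cap N$ and $\dot G\cap N'$ are generated by $(p_n)$ and $(h(p_n))$, respectively. This gives the $\aleph_2$-p.i.c. Taking $h$ to be the identity shows that $Q$ is proper and adds no reals. ∎

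### 5.3. The iteration

Start with $V=L$. Split $S=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$ into stationary sets $S_0$ and $S_1$. Write $H(\omega_2)$ as the union of a continuous increasing sequence $(M_\alpha)_{\alpha<\omega_2}$ of sets of size at most $\aleph_1$. By $\diamondsuit(S_0)$, fix sets $\Delta_\alpha\subseteq M_\alpha$ such that, for every $D\subseteq H(\omega_2)$, the set
$$\{\alpha\in S_0:D\cap M_\alpha=\Delta_\alpha\}$$
is stationary.

Define a countable support iteration of length $\omega_2$. At stage $\alpha$, work in $V[G_\alpha]$. Suppose that:

* $\alpha\in S_0$ and $\Delta_\alpha$ is a $P_\alpha$-name;
* its value $\mathcal K$ is an ideal on $\omega$ that is not $F_\sigma$;
* $\mathcal J(\mathcal K)$ is a P-ideal.

Then force with $Q(\mathcal J(\mathcal K))$. In all other cases, force with Miller forcing.

Inductively, CH holds in $V[G_\alpha]$. So $\mathcal K$ can be identified with $\omega_1$, and Lemma 3 verifies the hypothesis of Lemma 6. Also, Miller forcing has size $\aleph_1$. Thus (I1) applies throughout.

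We represent conditions as countable partial functions and arrange inductively that $P_\alpha\subseteq H(\omega_2)$. This is possible because the iterands are subsets of $H(\omega_2)$ of the intermediate models. By the $\aleph_2$-chain condition, their conditions have names in $H(\omega_2)^V$.

Let $G$ be $P_{\omega_2}$-generic. Cardinals and stationary subsets of $\omega_2$ are preserved. Put $R_\alpha=\mathcal P(\omega)\cap V[G_\alpha]$ and $R=\mathcal P(\omega)\cap V[G]$.

**Lemma 7.** *For every $X\subseteq R$ in $V[G]$, there are a name $\dot X\subseteq H(\omega_2)^V$ in $V$ and a club $E\subseteq\omega_2$ such that, for $\alpha\in E\cap S$:*

1. *$\dot X\cap M_\alpha$ is a $P_\alpha$-name with value $X\cap R_\alpha$;*
2. *$(\omega,R_\alpha,\in,+,\cdot,X\cap R_\alpha)\prec(\omega,R,\in,+,\cdot,X)$.*

*Proof.* Choose a name $\dot X$ for $X$ consisting of pairs $(\dot x,p)$, where $\dot x$ is a nice name for a subset of $\omega$. By the chain condition, each pair belongs to $H(\omega_2)^V$ and involves only conditions from some $P_\gamma$, $\gamma<\omega_2$. In $V[G]$, fix Skolem functions for the structure on the right of (2).

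Each $M_\beta$ and each $R_\beta$ has size at most $\aleph_1$. So there is a club of $\alpha$ such that, for every $\beta<\alpha$:

* the pairs in $\dot X\cap M_\beta$ involve only conditions from $P_\alpha$;
* each member of $X\cap R_\beta$ equals $\dot x^G$ for some $(\dot x,p)\in\dot X\cap M_\alpha$ with $p\in G$;
* the Skolem hull of $\omega\cup R_\beta$ is contained in $\omega\cup R_\alpha$.

For $\alpha\in S$, we have $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$, and $R_\alpha=\bigcup_{\beta<\alpha}R_\beta$ by (I2). Both conclusions follow. ∎

### 5.4. Proof of Theorem C

We verify three statements in $V[G]$.

**First, $\mathfrak u=\aleph_1$.** The ground model has a P-point of cardinality $\aleph_1$. Each iterand is Miller forcing or a proper forcing that adds no reals. By (I3), this P-point generates an ultrafilter in $V[G]$.

**Second, $\mathfrak g>\aleph_1$.** This is Blass's argument for the Miller model [5]. Recall that $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is closed under infinite almost-subsets and, for each partition of $\omega$ into finite intervals, contains a union of infinitely many of the intervals. We must show that any $\aleph_1$ such families have a common member.

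View Miller conditions as trees of strictly increasing finite sequences in which every node extends to an infinitely splitting node. We first check that the range of the Miller real is almost contained in a member of each groupwise dense family $\mathcal G$ of the model over which it is added.

Given a Miller tree, choose $0=m_0<m_1<\cdots$ with the following property. Every infinitely splitting node with entries below $m_j$ has an infinitely splitting proper extension whose new entries lie in $[m_j,m_{j+1})$. This is possible because only finitely many nodes are involved at each step.

Take an infinite $J$ with $B=\bigcup_{j\in J}[m_j,m_{j+1})\in\mathcal G$. Start from one infinitely splitting node, close under these extensions for $j\in J$, and take initial segments. The result is a Miller subtree forcing that the generic range is almost contained in $B$.

Now let $\mathcal G_\xi$, $\xi<\omega_1$, be groupwise dense in $V[G]$. Choose $\alpha\in S_1$ in all the corresponding clubs from Lemma 7. Each $\mathcal G_\xi\cap R_\alpha$ belongs to $V[G_\alpha]$ and is groupwise dense there. Hence the range of the Miller real added at stage $\alpha$ belongs to every $\mathcal G_\xi$.

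**Third, (P) holds.** Suppose that $\mathcal I$ is an ideal that is not $F_\sigma$ and that $\mathcal J(\mathcal I)$ is a P-ideal. Take $\dot{\mathcal I}$ and $E$ from Lemma 7. Choose $\alpha\in E\cap S_0$ with $\dot{\mathcal I}\cap M_\alpha=\Delta_\alpha$, and put $\mathcal K=\mathcal I\cap R_\alpha$.

Countable sets of reals, sequences of such sets, and $F_\sigma$ sets are all coded by reals. So the assumptions on $\mathcal I$, and membership in $\mathcal J(\mathcal I)$, are expressible in the structure of Lemma 7(2).

By elementarity, $V[G_\alpha]$ satisfies that $\mathcal K$ is a non-$F_\sigma$ ideal and that $\mathcal J(\mathcal K)$ is a P-ideal. Elementarity also gives
$$\mathcal J(\mathcal K)^{V[G_\alpha]}\subseteq\mathcal J(\mathcal I)^{V[G]}.$$

Stage $\alpha$ therefore uses $Q(\mathcal J(\mathcal K))$. It adds a set $Z\subseteq\mathcal K$, ordered in type $\omega_1$, whose proper initial segments belong to $\mathcal J(\mathcal K)^{V[G_\alpha]}$. Since $\omega_1$ is preserved, every countable subset of $Z$ in $V[G]$ lies in one of these segments. By the displayed inclusion, it is strongly unbounded in $\mathcal I$. Thus $Z$ is an uncountable strongly unbounded subset of $\mathcal I$, proving (P).

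The first two statements give (FD) and $\operatorname{cov}(\mathcal M)=\aleph_1$. By Proposition 5, every $\aleph_0$-Baire ideal in $V[G]$ is countably generated. ∎
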